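# The Okada algebra without rewriting: a short proof of the basis theorem and the diagram model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hivert and Scott proved that the Okada algebra has dimension $N!$ for all values of its parameters, and that it is isomorphic to an algebra of labelled arc diagrams. We give a short, self-contained proof of both statements, for all parameters and over any commutative ring. The dimension follows from a bimodule isomorphism $A_{n+1}\cong A_n\oplus(A_n\otimes_{A_{n-1}}A_n)$, which we prove by writing down its inverse. The diagram model then needs one bijection: inserting an arc between two adjacent points. No confluence argument, loop configuration or representation theory is used.

## 1. The theorem

### The algebra

Let $R$ be a commutative ring, and let $X=(x_i)$ and $Y=(y_i)$ be sequences in $R$. The *Okada algebra* $A_N=\mathsf O_N(X,Y)$ is the unital $R$-algebra with generators $E_1,\dots,E_{N-1}$ and relations

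$$
E_i^2=x_iE_i,\qquad E_iE_j=E_jE_i\quad(|i-j|\ge2),\qquad E_{i+1}E_iE_{i+1}=y_iE_{i+1}. \tag{1}
$$

In particular $A_0=A_1=R$. The *Okada monoid* $M_N$ has the same presentation with all $x_i=y_i=1$.

For $1\le k\le n$ put $T_{n,k}=E_{n-1}E_{n-2}\cdots E_k$, so that $T_{n,n}=1$. The *normal words* are

$$
E_{\mathbf k}=T_{1,k_1}T_{2,k_2}\cdots T_{N,k_N},\qquad \mathbf k=(k_1,\dots,k_N),\quad 1\le k_n\le n .
$$

These are the $N!$ words $E_\sigma$, $\sigma\in\mathfrak S_N$, of [HS1]: take $k_n=n-c_n$, where $(c_n)$ is the code of $\sigma$.

**Theorem A.** *For all $R,X,Y$, the normal words form a basis of $A_N$. They also list the elements of $M_N$, each exactly once.*

### The diagrams

Place points $1,\dots,N$ up the left side of a rectangle and $\bar1,\dots,\bar N$ up the right side. Put $|j|=|\bar j|=j$, and order the points by $1<\dots<N<\bar N<\dots<\bar1$.

A *labelled matching* of rank $N$ is a perfect matching of these points in which each arc $\{u,v\}$ carries an integer label $h$ satisfying

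* **(O1)** $1\le h\le\min(|u|,|v|)$.

It is an *Okada diagram* if it is non-crossing and also satisfies

* **(O2)** $h\equiv\min(|u|,|v|)\pmod 2$ for every arc;
* **(O3)** an arc nested inside another, for the order above, has a strictly larger label.

Let $\mathfrak A_N$ be the set of Okada diagrams of rank $N$.

To compose labelled matchings $C$ and $D$, glue the right side of $C$ to the left side of $D$. Give each resulting path or closed loop the minimum of the labels along it. Discarding the loops leaves a labelled matching $C\circ D$. Condition (O1) holds because the label of a path is at most the label of either end piece.

Either bracketing of a triple product can be read from the three matchings placed side by side, since a minimum of minima is the overall minimum. Hence $\circ$ is associative, and the multiset of labels of the discarded loops does not depend on the bracketing. By (O1), the matching with arcs $\{j,\bar j\}$ labelled $j$ is an identity. So the labelled matchings form a monoid.

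Let $G_i$ be obtained from the identity by replacing its arcs at $i$ and $i+1$ by $\{i,i+1\}$ and $\{\bar i,\overline{i+1}\}$, both labelled $i$. Let $G_{\mathbf k}$ be the word $E_{\mathbf k}$ evaluated at the $G_i$ in this monoid.

To define the coefficient in a product, treat the $x_i,y_i$ as indeterminates. Put $q_1=q_2=1$ and $q_{i+2}=y_iq_i$, and define the Laurent monomials

$$
w(D)=\frac{q_1q_2\cdots q_N}{\prod_{\text{arcs }\alpha\text{ of }D}q_{h(\alpha)}},\qquad
\lambda(C,D)=\frac{w(C)\,w(D)}{w(C\circ D)}\ \prod_{\gamma}\frac{x_{h(\gamma)}\,q_{h(\gamma)}}{q_{h(\gamma)+1}} . \tag{2}
$$

Here $h(\cdot)$ denotes the label, and $\gamma$ runs over the loops discarded in forming $C\circ D$. When all $y_i=1$, we have simply $\lambda(C,D)=\prod_\gamma x_{h(\gamma)}$.

**Theorem B.**

(a) *The set $\mathfrak A_N$ has $N!$ elements and is closed under $\circ$. The assignment $E_i\mapsto G_i$ defines a monoid isomorphism $M_N\to\mathfrak A_N$.*

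(b) *For $C,D\in\mathfrak A_N$, the monomial $\lambda(C,D)$ has no negative exponent, so it can be evaluated at any parameters. For all $R,X,Y$, the product*

$$C\cdot D=\lambda(C,D)\;C\circ D$$

*makes the free module $R\mathfrak A_N$ an associative unital algebra. The assignment $E_i\mapsto G_i$ extends to a unique algebra isomorphism $\Theta:A_N\to R\mathfrak A_N$, and $\Theta(E_{\mathbf k})=G_{\mathbf k}$.*

## 2. Previous work and what is new

Okada [O] introduced these algebras and proved the basis theorem for generic parameters, using semisimplicity. Over a field and for arbitrary parameters, the basis theorem and the diagram model are due to Hivert and Scott. They are Theorems 3.1 and 3.9 of [HS1], together with Lemmas 3.4 and 3.6. The full account is [HS2], and I know of no other proof.

That proof has four parts. Numbered references to [HS2] follow the summary in [H, §2].

1. **The basis.** Words are encoded as diamond diagrams and fully packed loop configurations. These are rewritten by local moves, the normal form is shown to be unique, and normal forms are matched with permutations.
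2. **Closure.** A separate theorem shows that a composite of Okada diagrams is an Okada diagram [HS2, Theorem 3.43].
3. **Factorization.** Each diagram factors uniquely through a diagram of smaller rank [HS1, Proposition 3.8; HS2, Propositions 3.56 and 3.57].
4. **General $Y$.** The $y_i$ enter the diagram product through a rewriting rule [HS1, Lemma 3.6]. The resulting coefficient is described in [HS2, Proposition 6.2 and Corollary 6.15].

The contribution of this note is a simpler proof.

* Part 1 is replaced by Proposition 1. There are no normal forms to compare and no overlaps to resolve.
* Part 2 needs no separate argument, because $\mathfrak A_N$ turns out to be the image of a monoid homomorphism.
* Part 3 becomes the insertion of two adjacent points in a line. Lemmas 2 and 3 are Hivert and Scott's factorization in these coordinates, and we prove them in full.
* Part 4 is replaced by a rescaling of the generators, which also gives the closed formula (2).

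The product on the tensor square in Proposition 1 is the standard algebraic form of Jones's basic construction [J, W]. The basic construction has been applied to semisimple Okada algebras in [HR] and [H], to study characters and representations. Here we use it to *build* $A_{n+1}$ from $A_n$, which needs no invertibility or nondegeneracy. Passing from a diagram monoid to its algebra by weighting loops is also standard; see [E] for the Temperley–Lieb case.

No cited result is used in the proofs. We do not treat the further results of [HS1] on Fomin's correspondence, Green's relations and cellularity.

## 3. Proof of Theorem A

We regard $A_{n+1}$ as an $A_n$-bimodule through the homomorphism $E_i\mapsto E_i$, which we do not assume to be injective. Note that $E_n$ commutes with the image of $A_{n-1}$.

**Proposition 1.** *For $n\ge1$, the following map is an isomorphism of $A_n$-bimodules:*

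$$
\mu_n:\ A_n\oplus\bigl(A_n\otimes_{A_{n-1}}A_n\bigr)\longrightarrow A_{n+1},\qquad a+b\otimes c\longmapsto a+bE_nc .
$$

*Proof.* The map is a well-defined bimodule map because $E_n$ commutes with $A_{n-1}$. For $n=1$, the claim is that $R[E_1]/(E_1^2-x_1E_1)$ has basis $1,E_1$, which is clear.

Let $n\ge2$. By induction $\mu_{n-1}$ is an isomorphism. So there is an $A_{n-1}$-bimodule map $\varepsilon:A_n\to A_{n-1}$ with

$$
\varepsilon(a+bE_{n-1}c)=x_n\,a+y_{n-1}\,bc\qquad(a,b,c\in A_{n-1}).
$$

Since $E_n$ commutes with such $a,b,c$, the relations (1) give

$$
E_n\,u\,E_n=\varepsilon(u)\,E_n\qquad(u\in A_n). \tag{3}
$$

Let $B$ be the domain of $\mu_n$. Define a product on $B$ using the product of $A_n$, the two actions of $A_n$ on tensors, and the rule

$$
(a\otimes b)(c\otimes d)=a\,\varepsilon(bc)\otimes d .
$$

This rule is well defined because $\varepsilon$ is a bimodule map.

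The product is associative. Both bracketings of $(a\otimes b)(c\otimes d)(f\otimes g)$ give $a\,\varepsilon(bc)\,\varepsilon(df)\otimes g$. For $u\in A_n$, both bracketings of $(a\otimes b)\,u\,(c\otimes d)$ give $a\,\varepsilon(buc)\otimes d$. In the remaining cases an outer factor lies in $A_n$, and the equality is immediate. By (3), $\mu_n$ is an algebra homomorphism.

The element $e=1\otimes1$ of $B$ commutes with $A_{n-1}$ and satisfies

$$
e^2=\varepsilon(1)\,e=x_ne,\qquad eE_{n-1}e=\varepsilon(E_{n-1})\,e=y_{n-1}e .
$$

These are all the defining relations of $A_{n+1}$ that involve $E_n$. Hence there is a homomorphism $\nu:A_{n+1}\to B$ with $\nu(E_n)=e$ and $\nu(E_i)=E_i$ for $i<n$.

The algebra $B$ is generated by $A_n$ and $e$, since $b\otimes c=bec$. Both $\mu_n\nu$ and $\nu\mu_n$ fix generators, so $\nu=\mu_n^{-1}$. ∎

*Proof of Theorem A.* We claim that $T_{n,1},\dots,T_{n,n}$ is a basis of $A_n$ as a left $A_{n-1}$-module. This is trivial for $n=1$. If it holds for $n$, then the elements $1\otimes T_{n,k}$ form a left $A_n$-basis of $A_n\otimes_{A_{n-1}}A_n$. By Proposition 1, $A_{n+1}$ then has the left $A_n$-basis

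$$
1=T_{n+1,n+1},\qquad E_nT_{n,k}=T_{n+1,k}\quad(1\le k\le n).
$$

This proves the claim. Multiplying these bases along the tower shows that the $E_{\mathbf k}$ form an $R$-basis of $A_N$.

For $R=\mathbb Z$ and $x_i=y_i=1$, the algebra $A_N$ is the monoid ring $\mathbb ZM_N$. The $E_{\mathbf k}$ belong to its basis $M_N$ and themselves form a basis. So they list $M_N$ without repetition. ∎

## 4. Proof of Theorem B(a)

In rank $n$, unfold the boundary onto a line: give the points $\bar1,\dots,\bar n,n,\dots,1$ the *positions* $1,\dots,2n$. This reverses the order of §1, which affects neither crossing nor nesting.

Write an arc by its positions $(a,b)$ with $a<b$, and say that it *starts* at $a$. The bound in (O1) is then $\min(a,\,2n+1-b)$. In a non-crossing perfect matching $b-a$ is odd, so $a$ and $2n+1-b$ have the same parity. Thus an Okada diagram is a non-crossing perfect matching of the positions whose labels satisfy (O3) and

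$$
1\le h\le a,\qquad h\le 2n+1-b,\qquad h\equiv a\pmod 2 . \tag{4}
$$

For $D\in\mathfrak A_{n-1}$ and $1\le k\le n$, define $D^{(k)}$ as follows. Move every position $p\ge k$ to $p+2$, keeping all labels. Then fill the gap with a new arc $(k,k+1)$ labelled $k$.

**Lemma 2.** *The map $(D,k)\mapsto D^{(k)}$ is a bijection $\mathfrak A_{n-1}\times\{1,\dots,n\}\to\mathfrak A_n$.*

*Proof.* The matching $D^{(k)}$ is non-crossing. The new arc satisfies (4) because $k\le n$. For an old arc, each upper bound in (4) stays the same or grows by $2$, so (4) persists. An arc enclosing the new one has $h\le a<k$, so (O3) holds. Hence $D^{(k)}\in\mathfrak A_n$.

Call an arc *tight* if $h=a$. The new arc is tight. Every arc starting after it has been shifted, so is not tight. Thus the new arc is the tight arc of $D^{(k)}$ that starts last. This determines $k$ and $D$, so the map is injective.

Now let $C\in\mathfrak A_n$. The arc starting at $1$ is tight. Let $k$ be the last position at which a tight arc starts. This arc ends at $k+1$. Otherwise an arc nested in it would start at $k+1$, with $k<h\le k+1$, and would be tight too. By (4), $k\le 2n-k$, so $k\le n$.

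Delete the arc $(k,k+1)$ and close the gap, obtaining $D$. Non-crossing, (O3) and the parity condition persist. It remains to check the two upper bounds for each other arc $(a,b)$ of $C$, with label $h$.

* The first bound changes only if $a>k$, when it becomes $a-2$. Such an arc is not tight, so $h\le a-2$ by parity.
* The second bound changes only if $b<k$, when it becomes $2n-1-b$. Then $h<b<n\le 2n-1-b$.

So $D\in\mathfrak A_{n-1}$ and $C=D^{(k)}$. ∎

Let $\iota$ add the arc $\{n,\bar n\}$, labelled $n$, to a labelled matching of rank $n-1$. This is a monoid homomorphism. It sends $G_i$ to $G_i$ and does not affect the loops of a composition.

**Lemma 3.** *We have $D^{(k)}=\iota(D)\circ G_{n-1}\circ\cdots\circ G_k$, and this composition creates no loop.*

*Proof.* By definition $D^{(n)}=\iota(D)$. It suffices to show, for $k<n$, that $D^{(k+1)}\circ G_k=D^{(k)}$ with no loop.

The left arc $\{k,k+1\}$ of $G_k$ joins the arc with an endpoint at position $k$ to the inserted arc $(k+1,k+2)$. This moves that endpoint from position $k$ to position $k+2$. The arc keeps its label, which is at most $k$, because the added pieces have labels at least $k$.

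The right arc of $G_k$ supplies the arc $(k,k+1)$ labelled $k$. At all other endpoints $G_k$ acts as the identity. The result is $D^{(k)}$, and no loop is formed. ∎

By Lemma 3 and induction, $G_{\mathbf k}$ is obtained from the empty diagram by inserting arcs at $k_1,k_2,\dots,k_N$ in turn. For example, writing labels as subscripts, $\mathbf k=(1,2,1)$ gives

$$
(1,2)_1\ \longmapsto\ (1,4)_1(2,3)_2\ \longmapsto\ (1,2)_1(3,6)_1(4,5)_2=G_2\circ G_1 .
$$

Together with Lemma 2, this proves the following.

**Corollary 4.** *The $N!$ products $G_{\mathbf k}$ list $\mathfrak A_N$ without repetition. Forming $G_{\mathbf k}$ creates no loop, and its arcs have labels $k_1,\dots,k_N$.*

*Proof of Theorem B(a).* Directly from the definition of composition,

$$
G_i\circ G_i=G_i,\qquad G_i\circ G_j=G_j\circ G_i\quad(|i-j|\ge2),\qquad G_{i+1}\circ G_i\circ G_{i+1}=G_{i+1}. \tag{5}
$$

The first product creates one loop, labelled $i$, and the others create none. In the last product, the path from $i$ to $\bar i$ meets the labels $i,i,i+1,i+2,i+1,i,i$, whose minimum is $i$.

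So $E_i\mapsto G_i$ defines a homomorphism from $M_N$ to the monoid of labelled matchings, and it sends $E_{\mathbf k}$ to $G_{\mathbf k}$. By Theorem A and Corollary 4, it is injective with image $\mathfrak A_N$. In particular, $\mathfrak A_N$ is closed under $\circ$. ∎

## 5. Proof of Theorem B(b)

For $D=G_{\mathbf k}\in\mathfrak A_N$, write $E_D=E_{\mathbf k}$. By Theorem A and Corollary 4, the $E_D$ form a basis of $A_N$. We show that

$$
E_CE_D=\lambda(C,D)\,E_{C\circ D}. \tag{6}
$$

First take $R$ to be the polynomial ring $\Lambda=\mathbb Z[X,Y]$, with fraction field $K$. Put $t_i=q_{i+1}/q_i$, so that $t_it_{i+1}=y_i$. Give $K\mathfrak A_N$ the product

$$
C*D=\Bigl(\prod_{\text{loops }\gamma}\frac{x_{h(\gamma)}}{t_{h(\gamma)}}\Bigr)\;C\circ D .
$$

It is associative, because the loop labels in a triple product do not depend on the bracketing.

By (5), the elements $t_iG_i$ satisfy the relations (1) for this product. So $E_i\mapsto t_iG_i$ defines a $\Lambda$-algebra homomorphism $\varphi:A_N\to(K\mathfrak A_N,*)$. A factor $T_{n,k}$ contributes the scalar $t_{n-1}\cdots t_k=q_n/q_k$. Corollary 4 therefore gives

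$$
\varphi(E_D)=w(D)\,D .
$$

By the definition (2), it follows that $\varphi(E_CE_D)=\lambda(C,D)\,\varphi(E_{C\circ D})$.

Now expand $E_CE_D=\sum_Fr_FE_F$ with $r_F\in\Lambda$, and apply $\varphi$. The elements $\varphi(E_F)=w(F)F$ are linearly independent over $K$. Hence $r_{C\circ D}=\lambda(C,D)$, and every other $r_F$ is zero. This proves (6) over $\Lambda$. It also shows that the Laurent monomial $\lambda(C,D)$ is a polynomial, so it has no negative exponent.

For arbitrary $R,X,Y$, including parameters equal to zero, specializing the indeterminates gives a ring homomorphism from the Okada algebra over $\Lambda$ to the one over $R$. So (6) holds over $R$.

Thus the $R$-linear bijection $\Theta:E_D\mapsto D$ carries the product of $A_N$ to the product $C\cdot D=\lambda(C,D)\,C\circ D$. The latter is therefore associative and unital, and $\Theta$ is an algebra isomorphism. Each $E_i$ is a normal word, so $\Theta(E_i)=G_i$. These values determine $\Theta$, because the $E_i$ generate $A_N$. ∎

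**Remark (agreement with the product of Hivert and Scott).** For $Y=\mathbf 1$, our product is exactly that of [HS1, Definition 3.5]. For general $Y$, their coefficient is the scalar relating $E_CE_D$ to $E_{C\circ D}$, which is $\lambda(C,D)$ by (6).

In fact no other choice is possible. Suppose an associative unital product on $R\mathfrak A_N$ makes the $G_i$ satisfy (1), and evaluates each normal word to its diagram with coefficient $1$. Then $E_i\mapsto G_i$ defines a homomorphism for that product which agrees with $\Theta$ on a basis. So that product is the one in Theorem B.
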